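# Sharp limits on pair production in multi-pulse trains of electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enhancement of pair production by pulse trains is studied analytically from the quantum Vlasov equation. We prove that every homogeneous electric field of fixed direction creates a pair density $n\le(\alpha/3)\int E^2dt$, whatever its strength and shape, and that the constant is optimal. For widely spaced alternating-sign trains we derive a ceiling on the yield that holds for all choices of the delays, both at zero transverse momentum and in full momentum space. The ceiling is at most $N$ times the yield of one pulse. Equally spaced trains obey an explicit law and saturate far below the ceiling. For long Sauter pulses, an explicit chirp of the delays attains it asymptotically. In particular, the recently reported power law $n\propto N^{5.342}$ cannot be the large-$N$ behavior.

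## I. INTRODUCTION

A strong electric field creates electron-positron pairs from vacuum, but below the critical strength $E_{cr}=m^2/e$ the rate is exponentially small [1]. Much work has therefore gone into shaping the field, for example by adding a fast weak component to a slow strong one [2].

The quantum Vlasov equation (QVE) [3] is the usual tool for homogeneous fields. It has been combined with numerical optimization to search for the best pulse under energy constraints [4]. Such searches give lower bounds on the optimum. We know of no sharp upper bound that is valid beyond perturbation theory.

Interference between pulses is another route to enhancement. Akkermans and Dunne [5] found that the central spectral peak of an alternating-sign train of $N$ pulses grows as $N^2$. Z. L. Li et al. [6] found numerically that the total density grows linearly. Kamiński, Twardy and Krajewska [7] derived the exact single-mode grating formula for identical repeated pulses. L.-J. Li et al. [8] added carrier oscillations. They reported a density growing as $N^{5.342}$ for a slow strong train with $6\le N\le10$, and an optimal relative phase that changes with $N$. Other numerical studies show that the delay affects the total yield [9], that random delays can raise the central peak [10], and that the yield tends to saturate [11]. Rabi saturation of resonant modes is well known for monochromatic fields [12].

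In this work we determine how large the enhancement can be. Section III A treats widely spaced trains and gives the ceiling (10), the equal-spacing law (13), and the optimal delays (15). Section III B proves the main result, the sharp inequality (17), which needs no assumption on pulse spacing or field strength. The field is external, back reaction is neglected, and no numerical solution is used.

## II. THEORETICAL FRAMEWORK

### A. Multi-pulse trains of electric fields

We set $\hbar=c=m=1$ and measure $E$ in units of $E_{cr}$. The field is homogeneous with fixed direction, and $A(t)=-\int_{-\infty}^tE\,dt'$. An alternating-sign train is

$$E(t)=\sum_{j=1}^N(-1)^{j-1}\mathcal E(t-t_j),\qquad T_j=t_{j+1}-t_j\ge T>0. \tag{1}$$

The pulse $\mathcal E$ is smooth and decays exponentially together with all its derivatives. Its area is $\Delta=\int\mathcal E\,dt$. The trains of Ref. [8] have $T_j=400.3$ and

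$$\mathcal E=0.1\,\mathrm{sech}^2(0.02t)\cos(0.05t)+0.01\,\mathrm{sech}^2(0.22t)\cos(0.5t+\varphi), \tag{2}$$

or one of these two terms alone.

### B. Theoretical description: amplitude form of the quantum Vlasov equation

Let $k$ be the initial longitudinal momentum, and put

$$s=1+\mathbf k_\perp^2,\qquad p=k-A,\qquad \Omega=\sqrt{s+p^2},\qquad g=\frac{E\sqrt s}{2\Omega^2}.$$

Each mode obeys $i\dot\Psi=(p\sigma_3+\sqrt s\,\sigma_1)\Psi$. Expand $\Psi=e^{-i\int\Omega dt}(a\,v_++b\,v_-)$ in the instantaneous eigenvectors. Then

$$\dot a=-gb,\qquad \dot b=2i\Omega b+ga,\qquad (a,b)\big|_{t=-\infty}=(1,0). \tag{3}$$

With $f=|b|^2=1-|a|^2$ and $u+iv=2b\bar a$, this is the QVE system of Refs. [3,8]. At $t=+\infty$ we define

$$n=\int f\,d\mu,\qquad w=-\int\ln(1-f)\,d\mu,\qquad d\mu=\frac{2\,d^3k}{(2\pi)^3}=\frac{ds\,dk}{4\pi^2}. \tag{4}$$

Here $n$ is the pair density, and $e^{-w\cdot\mathrm{Vol}}$ is the vacuum persistence probability. Clearly $n\le w$.

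We need two estimates. First, if $\mathrm{Im}\,\Omega\ge0$, iteration of Eq. (3) gives, also for complex parameters,

$$|a-1|\le\cosh G-1,\qquad G=\int|g|\,dt. \tag{5}$$

The second is the standard adiabatic iteration [13]. Set $h_0=0$ and $h_{l+1}=[\dot h_l-g(1+h_l^2)]/(2i\Omega)$, so that $h_1=ig/(2\Omega)$. Put $\rho_l=2i\Omega(h_{l+1}-h_l)$. Then $c=b-h_la$ satisfies

$$\dot c=(2i\Omega+gh_l)\,c-\rho_l\,a. \tag{6}$$

Let $R=(|s|+k^2)^{1/2}$, with $s\ge1$ or $s=iy$, $y\ge1$. Since $A$ is bounded, $|\Omega|$ is comparable to $R$. For a smooth field with bounded derivatives, induction gives

$$g=O(R^{-1}),\qquad h_l=O(R^{-2}),\qquad \rho_l=O(R^{-l-1}),$$

and every term contains $E$ or a derivative of $E$.

For real $s$, the quantity $\hat c=|c|/\sqrt{1+|h_l|^2}$ is at most 1 and equals $|b|$ outside the field. In its derivative the terms $g\,\mathrm{Re}\,h_l$ cancel, which leaves $|d\hat c/dt|\le2|\rho_l|$. For the train (1), $A$, $E$ and the derivatives of $E$ are bounded uniformly in $N$. Hence

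$$\sqrt f\le2\int|\rho_l|\,dt\le C_l\,N R^{-l-1}, \tag{7}$$

where $C_l$ does not depend on $N$ or on the delays $T_j\ge T$.

## III. ANALYTICAL RESULTS

### A. Results for fixed transverse momentum

In this subsection $d\mu$ may be read as $dk$ at fixed $s$, which includes $\mathbf k_\perp=0$. Every result also holds for the full measure (4), because Eq. (7) lets us restrict to compact momentum sets and integrate over $s$ last. The limit $T\to\infty$ is always taken at fixed $N$.

**Transfer matrices.** Read the indices of $\Omega_j$, $S_j$ and $q_j$ modulo 2. The free energies after odd and even pulses are

$$\Omega_1=\sqrt{s+(k+\Delta)^2},\qquad \Omega_0=\sqrt{s+k^2}.$$

Let $S_1$ be the unitary scattering matrix of Eq. (3) for the isolated pulse $\mathcal E$ with initial momentum $k$. Let $S_0$ be that for $-\mathcal E$ with initial momentum $k+\Delta$. The single-pulse occupations are $q_j=|(S_j)_{21}|^2$.

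Reversing both $E$ and $k$ only changes the sign of $g$, so $q_0(k)=q_1(-k-\Delta)$. Both therefore integrate to the single-pulse yield $n_1$ and have the same maximum $\hat q$. For an even pulse, time reversal gives $q_0=q_1\equiv q$.

Cut the time axis midway between the pulses. On each piece, the coefficients of Eq. (3) differ from those of one isolated pulse by an amount whose time integral is exponentially small in $T$. By unitarity these errors add. Thus, up to a phase of $b$ and uniformly on compact momentum sets,

$$\binom ab=S_NZ_{N-1}\cdots Z_1S_1\binom10+o(1),\qquad Z_j=\mathrm{diag}(1,z_j),\quad z_j=e^{2i\Omega_jT_j}. \tag{8}$$

From here on in this subsection, $a$ denotes the upper entry of this product.

**The ceiling.** The amplitude $a$ is a polynomial in the $z_j$ with no negative powers. Its constant term $a_*=\prod_j(S_j)_{11}$ satisfies $|a_*|^2=\prod_j(1-q_j)$. This structure is familiar from the discrete nonlinear Fourier transform and from magnetic-resonance pulse design [14].

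Every other monomial equals $e^{2i(\nu_0\Omega_0+\nu_1\Omega_1)}$ with $\nu_0,\nu_1\ge0$ and $\nu_0+\nu_1\ge T$. The energies are strictly convex in $k$. On a compact set, the second derivative of the phase therefore exceeds a constant times $T$. By van der Corput's lemma, the integral of such a monomial against any continuous function tends to zero, uniformly in the delays. We use this in the identity

$$1-|a|^2=1-|a_*|^2-|a-a_*|^2-2\,\mathrm{Re}\,[\bar a_*(a-a_*)]. \tag{9}$$

The integral of the last term tends to zero. Hence, **for all choices of the delays**,

$$n_N=n_N^{\max}-\int|a-a_*|^2d\mu+o(1),\qquad n_N^{\max}=\int\Big[1-\prod_{j=1}^N(1-q_j)\Big]d\mu\le Nn_1. \tag{10}$$

The deficit is easy to bound. Each term of $a-a_*$ contains a positive even number of off-diagonal entries, so $|a-a_*|\le\cosh Q-1$ with $Q=\sum_j\sqrt{q_j}$. If $N^2\hat q\le1$, this gives

$$|a-a_*|^2\le Q^4/3\le \tfrac13N^3\hat q\sum_jq_j.$$

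Also $1-\prod_j(1-q_j)\ge(1-N\hat q/2)\sum_jq_j$. Therefore

$$(1-N^3\hat q)\,Nn_1-o(1)\le n_N\le Nn_1+o(1). \tag{11}$$

The lower bound is trivial when $N^2\hat q>1$, so Eq. (11) always holds.

Equation (11) proves the linear law seen in Ref. [6], for arbitrary pulses and delays in the wide-spacing limit. Reference [8] reports $\hat q=7.38\times10^{-14}$ for its slow pulse at $\mathbf k_\perp=0$. With that value, the two limiting bounds agree to one part in $10^{10}$ for $N\le10$. Equation (11) also shows that, in this limit and for $N^3\hat q\ll1$, a relative phase that is optimal for one pulse is optimal for the train up to a relative loss $N^3\hat q$.

**Equal spacing.** Let $T_j=T$, $N=2M$ and $\Delta\ne0$. No nonzero combination of $\Omega_0$ and $\Omega_1$ is constant in $k$. The Riemann–Lebesgue lemma then allows us to average $z_0$ and $z_1$ independently over the unit circle as $T\to\infty$.

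The two-pulse cell $Z_0S_0Z_1S_1$ has transition probability

$$F=\Big|\sqrt{q_0(1-q_1)}+e^{i\phi}\sqrt{q_1(1-q_0)}\Big|^2,$$

where $\phi$ is uniformly distributed. After normalization to unit determinant, its half-trace is $\cos\theta=\sqrt{1-F}\cos\chi$. At fixed $\phi$, the angle $\chi$ is uniform modulo $\pi$. The Cayley–Hamilton theorem gives the grating formula (compare Ref. [7])

$$f=F\,\frac{\sin^2M\theta}{\sin^2\theta}=F\sum_{l=0}^{M-1}U_{2l}(\cos\theta), \tag{12}$$

where $U_l$ are the Chebyshev polynomials of the second kind. Averaging their generating function gives

$$\big\langle(1-2r\cos\theta+r^2)^{-1}\big\rangle_\chi=\big[1-2(1-2F)r^2+r^4\big]^{-1/2}.$$

Thus $\langle U_{2l}\rangle_\chi$ is the Legendre polynomial $P_l(1-2F)$, and

$$\bar n_{2M}\equiv\lim_{T\to\infty}n_{2M}=\int d\mu\,\Big\langle F\sum_{l=0}^{M-1}P_l(1-2F)\Big\rangle_\phi. \tag{13}$$

We have $\langle F/\sin^2\theta\rangle_\chi=\sqrt F\le\sqrt{q_0}+\sqrt{q_1}$. As $M\to\infty$, the factor $\sin^2M\theta$ averages to $1/2$. For $\hat q<1$ it follows that

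$$\bar n_{2M}\le2\int\sqrt{q_1}\,d\mu,\qquad \lim_{M\to\infty}\bar n_{2M}=\frac12\int\langle\sqrt F\rangle_\phi\,d\mu. \tag{14}$$

For an even pulse the limit is $(2/\pi)\int\sqrt{q(1-q)}\,d\mu$. Equal spacing can therefore at best replace the single-pulse occupation by its square root, up to a constant factor.

**Optimal delays.** Unequal delays do better. Take $T_j=T^j$. In every nonconstant monomial of $f$ the largest delay dominates the phase, so all $z_j$ average independently. Each pulse then multiplies the mean of $1-2f$ by $1-2q_j$, which is the usual incoherent result. For $\hat q\le1/2$,

$$\lim_{T\to\infty}n_N=\frac12\int\Big[1-\prod_j(1-2q_j)\Big]d\mu\ \ge\ \frac12n_N^{\max}.$$

So Eq. (10) gives the optimum over delays within a factor of two, for every such pulse and every $N$.

For a narrow spectrum the factor of two can be removed. We adapt the idea of piecewise adiabatic passage [15]. Take an even pulse with $\Delta\neq0$, a reference energy $\Omega_*$, and $N=4M$. For $l=0,\dots,M-1$ and $x=l/M$, choose

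$$T_{4l+r}=T+\frac{d_r}{2\Omega_*},\qquad (d_1,d_2,d_3,d_4)=(0,\ \pi x,\ \pi,\ \pi x+\pi). \tag{15}$$

The last delay is irrelevant. We claim that the fringe-averaged occupation satisfies

$$\langle f\rangle\to1-e^{-\lambda}\qquad\text{when}\quad M\to\infty,\quad Nq\to\lambda,\quad \Omega_{0,1}/\Omega_*\to1. \tag{16}$$

This is the limiting integrand of $n_N^{\max}$.

To prove it, write each $S_j$ as a real rotation $O$, with $O_{21}=\sqrt q$, between diagonal unitary matrices. Up to overall phases, a four-pulse cell is the ordered product $C(x)$ of the matrices $e^{-i\gamma_r\sigma_3/2}O$, where $\gamma_r=\xi_r+d_r\Omega_r/\Omega_*$. The phases $\xi_1=\xi_3$ and $\xi_2=\xi_4$ become independent and uniform as $T\to\infty$, as in the equal-spacing case. With $\Gamma=\sum_r\gamma_r$,

$$C_{11}=e^{-i\Gamma/2}+O(q),\qquad C_{21}=\sqrt q\,e^{i\Gamma/2}B+O(q^{3/2}),$$

$$B=1+e^{-i\gamma_1}+e^{-i(\gamma_1+\gamma_2)}+e^{-i(\gamma_1+\gamma_2+\gamma_3)}.$$

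The same error bounds hold for the $x$ derivatives. Put $\beta=\xi_1+\xi_2+\pi x$. In the limit (16),

$$\Gamma\to2\beta+2\pi,\qquad B\to(1+e^{-i\beta})+e^{-i\xi_1}(1-e^{-i\beta}).$$

For almost all $\xi_{1,2}$, the function $\sin(\Gamma/2)$ eventually has exactly one zero $x_0$ in $[0,1]$, and it stays away from the endpoints. There $e^{i\beta}\to\pm1$. In either case $|B|\to2$, independently of $\xi_1$. This is the purpose of the shifts by $\pi$ in Eq. (15).

Set $\ell=\sqrt M\,(x-x_0)$ and fix $X>0$. For $|\ell|\le X$,

$$\pm C=1-iM^{-1/2}\big(\pi\ell\sigma_3+\sqrt\lambda\,\sigma_\perp\big)+o(M^{-1/2}),$$

where $\sigma_\perp$ is a fixed unit combination of $\sigma_1$ and $\sigma_2$. The step in $\ell$ is $M^{-1/2}$. The product of these cells therefore converges to the propagator of $\pi\ell\sigma_3+\sqrt\lambda\,\sigma_\perp$ on $[-X,X]$. By the Landau–Zener formula [16], its transition probability tends to $1-e^{-\lambda}$ as $X\to\infty$.

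For $|\ell|>X$, the cell rotates the Bloch vector about an axis tilted from the 3-axis by $O(M^{-1/2}|x-x_0|^{-1})$. The $x$ derivative of this axis is $O(M^{-1/2}|x-x_0|^{-2})$. Each cell conserves the Bloch component along its own axis. On either side of the resonance, the tilt and the total variation of the axis are both $O(1/X)$. These cells thus change $f$ by $O(1/X)$. Letting $X\to\infty$ and averaging over $\xi_{1,2}$ proves Eq. (16).

Consider now the Sauter pulse $\mathcal E=(\Delta/2\tau)\,\mathrm{sech}^2(t/\tau)$ with $\Delta>0$, at $\mathbf k_\perp=0$ or in full momentum space. Its exact spectrum is [17]

$$q=\frac{\sinh\frac{\pi\tau}2(\Delta+\Omega_1-\Omega_0)\,\sinh\frac{\pi\tau}2(\Delta-\Omega_1+\Omega_0)}{\sinh\pi\tau\Omega_0\,\sinh\pi\tau\Omega_1}.$$

As $\tau\to\infty$ at fixed $\Delta$, this becomes $e^{-\pi\tau(\Omega_0+\Omega_1-\Delta)}$. It is a Gaussian of width $\tau^{-1/2}$ about $k=-\Delta/2$, $\mathbf k_\perp=0$. At that point both energies equal $\Omega_*=\sqrt{1+\Delta^2/4}$.

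Let $N\hat q$ tend to any positive constant. The phase average of Eq. (9) gives $\langle f\rangle\le Nq$, so dominated convergence applies after rescaling the momenta by $\sqrt\tau$. By Eq. (16), the delays (15) give

$$\lim_{\tau\to\infty}\ \lim_{T\to\infty}\ \frac{n_N}{n_N^{\max}}=1.$$

By Eq. (14), equal spacing gives only $O(\sqrt{\hat q}\,)\,n_N^{\max}$. The same pulses, retimed, therefore yield more pairs by a factor of order at least $\hat q^{-1/2}\simeq e^{\pi\tau(\Omega_*-\Delta/2)}$. This gain requires a very long train, $N\sim1/\hat q$.

### B. Results for the full momentum space

We now drop every assumption on the train. **For any real $E\in L^1\cap L^2$,**

$$n\le w\le\frac1{12\pi}\int E^2\,dt, \tag{17}$$

**and the constant cannot be lowered, even for $n$.** In Heaviside–Lorentz units the right side is $(\alpha/3)\int E^2dt$. It does not depend on the mass.

The derivation uses the method of trace identities [18], with $s$ as the spectral variable. The key point is that the unphysical half-line $s<0$ cancels exactly after integration over $k$.

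**Step 1: reduction.** Approximate $E$ in $L^1\cap L^2$ by smooth fields of compact support. Then $f$ converges at each momentum. Indeed, Eq. (3) depends continuously on $E$ over bounded time intervals, and $\int|g|\,dt$ is uniformly small outside a large interval. By Fatou's lemma it suffices to treat smooth fields of compact support.

Next append a smooth pulse of height $O(\delta)$ and duration $1/\delta$ that cancels the total area. It adds $O(\delta)$ to $\int E^2dt$. Since $|d\hat c/dt|\le2|\rho_1|$, it changes $\sqrt f$ by $O(\delta)$. By Fatou's lemma again, we may assume that $A$ is smooth and has compact support.

**Step 2: continuation in $s$.** Let $a(s,k)$ be the final value of $a$. For real $k$ it is analytic in $\mathrm{Im}\,s>0$, where $\mathrm{Im}\,\Omega>0$. By Eq. (5), it tends to 1 as $|s|\to\infty$ in the closed half-plane.

The upper component $\psi$ of $\Psi$ obeys

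$$\ddot\psi+(\zeta^2+V)\psi=0,\qquad \zeta=\sqrt{s+k^2},\qquad V=A^2-2kA+iE.$$

Take $\psi=e^{-i\zeta t}$ before the field, and let $D(\zeta,k)$ be the coefficient of $e^{-i\zeta t}$ after it. Comparison with Eq. (3) gives

$$a=D(\zeta,k)\,\exp\Big[i\int(\Omega-\zeta)\,dt\Big]. \tag{18}$$

The function $e^{i\zeta t}\psi$ solves a Volterra equation with kernel $V(t')\,(1-e^{2i\zeta(t-t')})/(2i\zeta)$. Iterating it shows that $\zeta D$ is entire in $(\zeta,k)$ and that

$$|D|\le\exp\big(\|V\|_1/|\zeta|\big)\qquad(\mathrm{Im}\,\zeta\ge0). \tag{19}$$

For $s>0$ the Dirac evolution lies in $SU(2)$, so $D(-\zeta,k)=\overline{D(\zeta,k)}$. By analyticity this holds for all real $k$ and real $\zeta\ne0$.

Equation (18) extends $a$ continuously to real $s\ne-k^2$. The function $a\,\zeta/(\zeta+i)$ is bounded and analytic in the upper half-plane. For such a function, the logarithm of the modulus is at most the Poisson integral of its boundary values [19]. Equality holds for the factor $\zeta/(\zeta+i)$. Therefore

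$$\ln|a(iy,k)|\le\frac y\pi\int_{-\infty}^\infty\frac{\ln|a(s,k)|}{s^2+y^2}\,ds. \tag{20}$$

Define $I(s)=\int\ln|a(s,k)|\,dk$. For $s>0$, unitarity gives $\ln|a|=\frac12\ln(1-f)\le0$.

**Step 3: $I(s)=0$ for $s=-\kappa^2<0$.** Here $\mathrm{Im}\,\Omega=\sqrt{(\kappa^2-p^2)_+}$ is a translate in $k$ of $\mathrm{Im}\,\zeta$. Hence

$$\int\mathrm{Im}(\Omega-\zeta)\,dk=0,\qquad \int|\mathrm{Im}(\Omega-\zeta)|\,dk\le2\kappa|A(t)|. \tag{21}$$

The exponential in Eq. (18) thus contributes nothing to $I$.

To treat $D$, we now continue in $k$. Let $\tilde\zeta=\sqrt{k^2-\kappa^2}$ be the branch that is analytic in $\mathrm{Im}\,k>0$ with $\tilde\zeta\sim k$, so that $\mathrm{Im}\,\tilde\zeta>0$. Put $\tilde D(k)=D(\tilde\zeta,k)$. On the real axis, $\tilde\zeta=\zeta$ for $k>-\kappa$, and $\tilde\zeta=-\zeta$ is real for $k<-\kappa$. By the symmetry of $D$, we have $|\tilde D|=|D|$ in both ranges.

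The function $\tilde D$ has no zero with $\mathrm{Im}\,k>0$. A zero would give a nonzero solution of $\dot\Psi=(-ip\sigma_3+\kappa\sigma_1)\Psi$ that decays at both ends. This is impossible, because

$$\frac d{dt}\,\Psi^\dagger\sigma_3\Psi=2\,(\mathrm{Im}\,k)\,\Psi^\dagger\Psi>0.$$

For large $|k|$ in the closed half-plane, apply Eqs. (5) and (18) with the branch $\Omega\sim p$. Then $G=O(|k|^{-2})$ and $\Omega-\tilde\zeta=-A+O(|k|^{-2})$, so

$$\tilde D(k)\,e^{-i\int A\,dt}=1+O(|k|^{-2}).$$

The logarithm of the left side is analytic in the upper half-plane and is $O(|k|^{-2})$. On the real axis it has only finitely many singularities, all logarithmic, because $\zeta D$ is entire. By Cauchy's theorem its integral along the real axis vanishes. The real part of this statement is $\int\ln|D|\,dk=0$. Hence $I(-\kappa^2)=0$.

We also need a bound that justifies integrating Eq. (20) over $k$. Let $K=2\kappa+2\|A\|_\infty+1$. For $|k|\le K$ use Eqs. (19) and (21). For $|k|>K$ use Eq. (5), with $G\le C\kappa/k^2$. Together they give

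$$\int\ln^+|a(-\kappa^2,k)|\,dk\le C(1+\kappa)(1+|\ln\kappa|).$$

This is integrable against the Poisson weight in $s$. The positive part of the integrand in Eq. (20) is thus jointly integrable, and the integrations may be exchanged:

$$I(iy)\le\frac y\pi\int_0^\infty\frac{I(s)}{s^2+y^2}\,ds. \tag{22}$$

**Step 4: large $y$.** At $s=iy$, Eq. (5) gives $a(t)=1+O(R^{-2})$. Equation (6) with $l=2$ gives $c=O(R^{-3})$, since $\mathrm{Im}\,\Omega\ge0$. Therefore $b=h_1+O(R^{-3})$. Inserting this in $\dot a=-gb$ yields

$$\ln a=-\frac{is}8\int\frac{E^2}{\Omega^5}\,dt+O(R^{-4}),$$

uniformly in $k$. Now $\int\Omega^{-5}dk=4/(3s^2)$ and $\int R^{-4}dk=O(y^{-3/2})$, so

$$I(iy)=-\frac1{6y}\int E^2dt+O(y^{-3/2}). \tag{23}$$

**Step 5: conclusion.** Multiply Eq. (22) by $-\pi y$ and let $y\to\infty$. Monotone convergence and Eq. (23) give

$$-\int_0^\infty I(s)\,ds\le\frac\pi6\int E^2dt.$$

By Eq. (4), $w=-(2\pi^2)^{-1}\int_1^\infty I(s)\,ds$. Since $I\le0$ on $(0,1)$, Eq. (17) follows.

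**Sharpness.** Take $E=\eta\,\mathcal E$, and let $\hat{\mathcal E}(\omega)=\int\mathcal E\,e^{i\omega t}dt$. As $\eta\to0$, Eq. (3) gives $f/\eta^2\to s\,|\hat{\mathcal E}(2\Omega_0)|^2/(4\Omega_0^4)$. Fatou's lemma and the angular integration then give the familiar lowest-order rate as a lower bound:

$$\liminf_{\eta\to0}\frac n{\eta^2}\ge\frac1{12\pi^2}\int_2^\infty\sqrt{1-\frac4{\omega^2}}\,\Big(1+\frac2{\omega^2}\Big)|\hat{\mathcal E}(\omega)|^2\,d\omega. \tag{24}$$

Compress $\mathcal E$ in time, so that its spectrum moves to $\omega\gg2$ and the weight in Eq. (24) tends to 1. Since $\int_0^\infty|\hat{\mathcal E}|^2d\omega=\pi\int\mathcal E^2dt$, the ratio $n/\int E^2dt$ approaches $1/(12\pi)$. This is therefore the exact supremum over all pulse shapes.

The lowest-order rate at the physical mass is not itself an upper bound, since tunneling can exceed it greatly. Equation (17) says that its massless limit bounds the full nonperturbative result.

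**Dependence on the pulse number.** For copies of a pulse with a fixed minimum spacing and arbitrary signs, $\int E^2dt=O(N)$. No such train can grow superlinearly as $N\to\infty$.

For the field (2) with $T_j=400.3$, including its overlapping tails, $\sup|E|\le0.1104$ and $\int|E|\,dt\le11N$. Thus

$$n_N\le0.033\,N\qquad\text{for all }N\text{ and }\varphi.$$

This constant is far above the actual yield of such a subcritical field, for which Eq. (11) is the informative estimate.

For alternating signs, Pauli blocking gives a stronger asymptotic statement. By Eq. (7), $f\le\min(1,\,C_l^2N^2R^{-2l-2})$, so $n_N=O(N^{3/(l+1)})$ for every $l\ge1$. At exactly the parameters of Ref. [8], the density therefore grows more slowly than any positive power of $N$.

One can also test the finite window $6\le N\le10$. For equally spaced pulses that do not overlap, the evolution operator of ten pulses is a product of two five-pulse operators. The triangle inequality for the off-diagonal entry gives $n_{10}\le4n_5$ at any such spacing. If $n_5\le n_6$, as reported in Ref. [8], the logarithmic slope between $N=6$ and $N=10$ is at most

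$$\frac{\ln4}{\ln(5/3)}<2.72.$$

The envelopes in Ref. [8] do overlap, at about $10^{-3}$ of their peak. We have not bounded that effect tightly enough to exclude the fitted index $5.342$ inside the window at $T_j=400.3$. We have excluded it as a large-$N$ law at that spacing, and inside the window for sufficiently wide spacing.

## IV. SUMMARY

We have derived limits on pair production in homogeneous electric fields of fixed direction, without any expansion in the field strength.

For widely spaced alternating-sign trains, at fixed transverse momentum or in full momentum space, the yield never exceeds $n_N^{\max}\le Nn_1$. It is linear in $N$ while $N^3\hat q\ll1$, whatever the delays. Equal spacing follows the Legendre law (13) and saturates. Suitable unequal spacing reaches at least half of the ceiling for any pulse with $\hat q\le1/2$, and the chirp (15) reaches all of it asymptotically for long Sauter pulses.

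For the full momentum space and an arbitrary field, both the pair density and the vacuum decay exponent are at most $(\alpha/3)\int E^2dt$. This settles the problem of maximizing the yield per unit fluence when the bandwidth is unrestricted.

It remains open whether Eq. (17) extends to rotating or spatially varying fields, and what the best constant is when the bandwidth is limited.
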